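\documentclass{amsart}

\usepackage{amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\triv{\mathbf{1}}
\def\cS{\mathcal{S}}
\def\cJ{\mathcal{J}}
\def\cD{\mathcal{D}}
\def\odd{\mathrm{odd}}

\begin{document}

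\title[Base change for the parity conjecture]{Base change for the parity conjecture without finiteness of Tate--Shafarevich groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.~Dokchitser has shown that the parity conjecture for a semistable principally polarised abelian variety passes from a number field and its quadratic extensions to all finite extensions, provided that Tate--Shafarevich groups are finite. We prove this implication unconditionally, and for all abelian varieties, for an explicit class of extensions. It includes every Galois extension whose group has a normal $2$-complement. For an arbitrary Galois group we find the smallest set of primes at which the method needs finiteness. The proofs rest on two theorems about permutation characters, one of which sharpens Dokchitser's induction theorem to an exact and irredundant list of generators.
\end{abstract}

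\maketitle

\section{Introduction}

Let $A$ be an abelian variety over a number field $K$, with global root number $w(A/K)$. The Birch--Swinnerton-Dyer conjecture and the expected functional equation of $L(A/K,s)$ together imply the \emph{parity conjecture}
$$
(-1)^{\rk A/K}=w(A/K).
$$
General results in this direction are proved for Selmer groups. They reach the Mordell--Weil rank only once some part of the Tate--Shafarevich group is assumed to be finite.

One such result is V.~Dokchitser's base change theorem \cite{Dok}. Let $F/K$ be a finite Galois extension, and let $A$ be either an elliptic curve, or principally polarised and semistable at the primes that ramify in $F$. Assume that $\sha(A/F)[p^\infty]$ is finite for every $p$ dividing $[F:K]$. The theorem says that the parity conjecture over $K$ and its quadratic extensions in $F$ then implies the parity conjecture over every intermediate field. Finiteness is thus assumed over the largest field involved, where it is least accessible.

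In this note we remove that assumption, and all conditions on $A$, for an explicit class of extensions. For a finite group $G$ with Sylow $2$-subgroup $P$, let $\Sigma(G)$ consist of
\begin{itemize}
\item the odd primes $p$ for which $G$ has a subgroup $C$ of order $p$ such that the image of $N_G(C)$ in $\Aut C$ has odd index, and
\item the prime $2$, unless $G$ has a normal $2$-complement and every absolutely irreducible representation of $P$ over $\Q$ is $1$-dimensional.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $A$ be any abelian variety over a number field $K$. Let $F/K$ be a finite Galois extension with group $G$, and $L$ an intermediate field. Suppose that one of the following holds:
\begin{enumerate}
\item $\Sigma(G)$ is empty;
\item $L=F$ and $G$ has a normal $2$-complement;
\item for every intermediate field $M$, the algebra $L\otimes_KM$ is a product of an even number of fields if and only if $L\cap M$ contains a quadratic extension of $K$.
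\end{enumerate}
If $A$ satisfies the parity conjecture over $K$ and over the quadratic extensions of $K$ in $L$, then it satisfies it over $L$.
\end{theorem}

Condition (1) holds for groups of odd order and for nilpotent groups with $P$ abelian or $P\simeq Q_8$. It also holds for $D_{2n}$ when $4\nmid n$ and the odd prime factors of $n$ are $1$ mod $4$. Condition (2) covers all supersolvable groups and all groups of order not divisible by $4$. We will see that (3) holds for every $L$ exactly when (1) does, and for $L=F$ exactly when (2) does. Theorem \ref{thm:relations} gives the corresponding criterion for an arbitrary collection of fields.

For the remaining groups, $\Sigma(G)$ measures how much finiteness is needed.

\begin{theorem}\label{thm:primes}
Let $F/K$ be a finite Galois extension of number fields with group $G$. Let $A/K$ be an elliptic curve, or a principally polarised abelian variety that is semistable at the primes ramified in $F$. Suppose that $\sha(A/F)[p^\infty]$ is finite for $p\in\Sigma(G)$. If $A$ satisfies the parity conjecture over $K$ and its quadratic extensions in $F$, then it satisfies it over every intermediate field.
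\end{theorem}

The closing remark of \cite{Dok} allows one to restrict to the odd $p$ for which $G$ has a subquotient $D_{2p}$, together with $p=2$ if it has a subquotient $C_2\times C_2$. That set contains $\Sigma(G)$ and is often larger. For instance, for $D_{20}$ it is $\{2,5\}$, while $\Sigma(D_{20})$ is empty. At the level of characters, no prime can be dropped from $\Sigma(G)$ for any $G$ (Theorem \ref{thm:sigma}).

The arithmetic input that we add to \cite{Dok} is the Galois invariance of twisted root numbers, due to Rohrlich \cite{Roh}. To exploit it we need an induction theorem whose generators are themselves permutation characters. Call a group $\Gamma$ \emph{basic} if it is on the following list, and attach to it a generalised character $\theta_\Gamma$.
\begin{itemize}
\item $\Gamma=C_p\rtimes C_d$, where $p$ is an odd prime, $d$ is $1$ or a prime power, and the action is faithful. Put
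$$
\theta_\Gamma=\Ind_{C_d}^\Gamma\triv-\triv-\tfrac{p-1}{d}\Ind_{C_p}^\Gamma\triv .
$$
\item $\Gamma=C_2$, $C_4$, $C_2\times C_2$ or $D_8$, realised as a group of signed $2\times2$ permutation matrices containing $-1$. With $\tau$ the character of this representation, put
$$
\theta_\Gamma=\tau-\triv-\det\tau .
$$
\end{itemize}

\begin{theorem}\label{thm:ind}
Let $G$ be a finite group. Its group of permutation characters of degree $0$ and trivial determinant is generated by the characters $\Ind_H^G\theta_\Gamma$, taken over all $H\le G$ and all surjections from $H$ to a basic group $\Gamma$. Those with $\Gamma=C_p\rtimes C_d$ generate the group of permutation characters that vanish on a Sylow $2$-subgroup. No basic group can be removed from the list.
\end{theorem}

This implies the induction theorem of \cite{Dok} (Remark \ref{rem:dok}). Condition (3) above comes from a second result, which detects parity by counting double cosets.

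\begin{theorem}\label{thm:even}
Let $\rho$ be a permutation character of a finite group $G$. If $\langle\rho,\Ind_U^G\triv\rangle$ is even for every $U\le G$, then $\langle\rho,\psi\rangle$ is even for every $\Q$-valued generalised character $\psi$.
\end{theorem}

Our terminology follows \cite{Dok}. Generalised characters are integer combinations of complex characters, permutation characters are integer combinations of the $\Ind_H^G\triv$, and $\det$ is extended to them multiplicatively. The dihedral group $D_{2n}$ has order $2n$. A normal $2$-complement is a normal subgroup of odd order and $2$-power index.

One would like to have Theorem \ref{thm:main} for every extension. We do not achieve this, and the first case left open is that of non-Galois cubic extensions. Proposition \ref{prop:barrier} shows what is at stake: the statement for dihedral groups alone would imply the parity conjecture, unconditionally, for all elliptic curves over $\Q$.

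The cases of Theorem \ref{thm:main} in which $G$ is abelian or of odd order are well known; see \cite[\S2]{DDself} for their Selmer analogues. Using dihedral subquotients and passing to a Sylow $2$-subgroup are ideas of T.~and V.~Dokchitser (\cite[\S4]{DDreg}, \cite[Appendix~B]{DM}). We take from \cite{Dok} the reduction by Solomon's theorem and the use of subgroups of index $4$ in $2$-groups. Lemma \ref{lem:trace} follows the method of Roquette \cite{Roq}, which Bartel and T.~Dokchitser \cite{BD} have used to compare rational and permutation characters.

\section{Proofs of the induction theorems}

We first prove Theorems \ref{thm:ind} and \ref{thm:even}, and then use them to characterise $\Sigma(G)$.

\begin{notation}
Let $\cS_G$ be the group of permutation characters of $G$ of degree $0$ and trivial determinant. Let $\cJ_G$ be the span of the characters $\Ind_H^G\theta_\Gamma$ of Theorem \ref{thm:ind}, and $\cJ_G^\odd$ the span of those with $\Gamma=C_p\rtimes C_d$. Both $\cJ$ and $\cJ^\odd$ are preserved by induction and inflation.

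The letter $\epsilon$ always denotes a linear character with $\epsilon^2=\triv$; every such character is a permutation character. The identity counts as a $2$-element.
\end{notation}

A group is \emph{hyperelementary} if it has the form $C\rtimes Q$, with $Q$ a $q$-group for some prime $q$ and $C$ cyclic of order prime to $q$. Solomon's theorem \cite{Sol} gives hyperelementary subgroups $H_i\le G$ and integers $n_i$ with $\triv=\sum n_i\Ind_{H_i}^G\triv$. Hence every generalised character $\rho$ satisfies
\begin{equation}\label{eq:solomon}
\rho=\sum_i n_i\Ind_{H_i}^G\Res_{H_i}\rho .
\end{equation}
For $\Gamma=C_p\rtimes C_d$ we have
\begin{equation}\label{eq:theta}
\theta_\Gamma=\sum_\chi\Ind_{C_p}^\Gamma(\chi-\triv),
\end{equation}
where $\chi$ runs over representatives of the $\frac{p-1}{d}$ orbits of $C_d$ on the non-trivial linear characters of $C_p$. The summands are Galois conjugates of one another.

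\begin{lemma}\label{lem:easy}
The elements of $\cJ_G^\odd$ vanish on $2$-elements, and $\cJ_G\subseteq\cS_G$.
\end{lemma}

\begin{proof}
The character \eqref{eq:theta} is supported on elements of order $p$, which gives the first claim. Its determinant has order at most $2$ and is trivial on a Sylow $2$-subgroup, so it is trivial.

For the four basic $2$-groups, $\tau$ is a sum of characters induced from quadratic ones, so it is a permutation character. Thus $\theta_\Gamma\in\cS_\Gamma$ in all cases. Inflation preserves $\cS$. So does induction, because in degree $0$ the determinant of $\Ind\rho$ is the composite of $\det\rho$ with the transfer.
\end{proof}

\begin{lemma}\label{lem:hyper}
A hyperelementary group $G$ has a normal $2$-complement $O$. Every permutation character of $G$ is congruent modulo $\cJ_G^\odd$ to a permutation character of $G/O$.
\end{lemma}

\begin{proof}
Write $G=C\rtimes Q$ as above, and let $C'$ be the odd part of $C$. If $q=2$, take $O=C'$. If $q$ is odd, then $Q$ centralises the $2$-part of $C$, so $G$ is the direct product of $O=C'\rtimes Q$ and a cyclic $2$-group. In both cases there is a chain
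$$
1=O_0<O_1<\dots<O_r=O
$$
of normal subgroups of $G$ whose successive quotients have prime order and are acted on by $G$ through $q$-groups. Indeed, take a composition series of $C'$, followed for odd $q$ by the preimages of a chief series of $Q$.

Suppose $H\le G$ contains $O_{i-1}$ but not $O_i$, and put $V=HO_i$. Identify $V/H$ with $O_i/O_{i-1}\simeq\F_p$. Then $O_i$ acts on this set by translations and $H$ by multiplications. So $V$ maps onto a basic group $\Gamma=C_p\rtimes C_d$, and $H$ is the preimage of $C_d$. With $V'$ the preimage of $C_p$,
$$
\Ind_H^G\triv=\Ind_V^G\theta_\Gamma+\Ind_V^G\triv+\tfrac{p-1}{d}\Ind_{V'}^G\triv .
$$
Both $V$ and $V'$ contain $O_i$. Repeating this step leaves only subgroups that contain $O$.
\end{proof}

\begin{lemma}\label{lem:two}
If $G$ is a $2$-group, then $\cS_G=\cJ_G$.
\end{lemma}

\begin{proof}
Suppose $[G:H]\ge4$, and choose $H<U<V\le G$ with successive indices $2$. The character $\tau=\Ind_H^V\triv-\Ind_U^V\triv$ is induced from a quadratic character of $U$. It is therefore realised by signed permutation matrices. The image $\Gamma$ contains both a non-diagonal matrix and a non-trivial diagonal one, so it has order $4$ or $8$ and contains $-1$. Now
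$$
\Ind_H^V\triv=\theta_\Gamma+\Ind_U^V\triv+(\triv+\det\tau),
$$
and $\triv+\det\tau$ is the character of an action of $V$ on two points. Induce this identity to $G$. By induction on $[G:H]$, every permutation character is congruent modulo $\cJ_G$ to a combination $\sum a_\epsilon\epsilon$.

For any $\epsilon,\epsilon'$, the character $\epsilon+\epsilon'-\triv-\epsilon\epsilon'$ is zero or an inflation of $\theta_{C_2}$ or $\theta_{C_2\times C_2}$. So $\epsilon\mapsto\epsilon-\triv$ is a homomorphism modulo $\cJ_G$. If $\sum a_\epsilon\epsilon$ lies in $\cS_G$, it follows that
$$
\sum a_\epsilon\epsilon=\sum a_\epsilon(\epsilon-\triv)\equiv\prod\epsilon^{a_\epsilon}-\triv=0 .
$$
Together with Lemma \ref{lem:easy} this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
\underline{Generation}. Lemma \ref{lem:easy} gives one inclusion in each of the first two assertions. For the other inclusions we may assume that $G$ is hyperelementary, by \eqref{eq:solomon}. Use Lemma \ref{lem:hyper} to write a permutation character as $\rho=\rho_1+\rho_2$, with $\rho_1\in\cJ_G^\odd$ and $\rho_2$ a permutation character of $G/O$. If $\rho\in\cS_G$, then $\rho_2\in\cS_{G/O}=\cJ_{G/O}$. If $\rho$ vanishes on a Sylow $2$-subgroup, then so does $\rho_2$, and hence $\rho_2=0$.

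\underline{Irredundancy}. Let $\Gamma$ be basic. We show that $\theta_\Gamma$ is not a combination of characters $\Ind_H^\Gamma\rho$ with $\rho\in\cS_{H/N}$ and $|H/N|<|\Gamma|$. This is clear if $\Gamma$ has prime order. For $C_4$ and $C_2\times C_2$ it holds because all elements of $\cS_{C_2}$ are divisible by $2$, while $\theta_\Gamma$ is not.

For $D_8$ it is enough to see that $\langle\rho,\Res_H\tau\rangle$ is always even. It is $0$ if $H=D_8$, since then $N\neq1$. It is even if $H$ is cyclic: either $|H|\le2$, or $\Res_H\tau=\chi+\bar\chi$. If $H\simeq C_2\times C_2$, then $\Res_H\tau$ is the sum of two quadratic characters, and $\det\rho=\triv$ forces all three quadratic characters to have multiplicities of the same parity in $\rho$.

Finally let $\Gamma=C_p\rtimes C_d$, with $d>1$ a power of $q$. A faithful irreducible character $\chi$ occurs once in $\theta_\Gamma$, and we claim that $q$ divides $\langle\rho,\Res_H\chi\rangle$. If $C_p\not\le H$, then $\Res_H\chi$ is a multiple of the regular character and the inner product is $0$. It is also $0$ if $C_p\le N$. Otherwise $N=1$ and $H=C_p\rtimes C_e$ with $e<d$. Then $\Res_H\chi$ is a sum of $d/e$ Galois conjugate characters, which have equal multiplicities in $\rho$.
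\end{proof}

For a prime $p$, call a character \emph{$p$-dihedral} if it equals $\Ind_H^G(\tau-\triv-\det\tau)$, where $\tau$ is a faithful character of degree $2$ of a quotient of $H$. This quotient is required to be $D_{2p}$ if $p$ is odd, and $C_2\times C_2$ or $D_8$ if $p=2$. For odd $p$ we have $\tau-\triv-\det\tau=\Ind_{C_p}^{D_{2p}}(\chi-\triv)$ for some $\chi\ne\triv$, so $p$-dihedral characters vanish on $2$-elements.

\begin{remark}\label{rem:dok}
If $d$ is even, the summands in \eqref{eq:theta} are $p$-dihedral. If $d$ is odd, they come in complex conjugate pairs. The characters $\theta_{C_2}$ and $\theta_{C_4}$ have the form $(\chi-\triv)+(\bar\chi-\triv)$. So $\cS_G$ lies in the span of the dihedral characters and the characters $\psi+\bar\psi$ with $\deg\psi=0$. This is the induction theorem of \cite{Dok}.
\end{remark}

\begin{notation}
For an irreducible character $\chi$, let $\tr\chi$ be the sum of its distinct Galois conjugates. Call a generalised character $\rho$ \emph{even} if $\langle\rho,\tr\chi\rangle$ is even for all $\chi$, that is, if $\rho$ has even inner product with every $\Q$-valued generalised character. Equivalently, $\rho$ is an integer combination of characters $\psi+\psi^\sigma$ with $\sigma\in\Aut\C$, where $\sigma=1$ is allowed. In particular, induction and inflation preserve evenness.
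\end{notation}

\begin{lemma}\label{lem:trace}
Suppose that $G$ has a cyclic normal $2$-complement $C$. If an irreducible character $\chi$ has odd multiplicity in some permutation character, then $\tr\chi$ is a permutation character.
\end{lemma}

\begin{proof}
We use induction on $|G|$; the hypothesis on $G$ passes to subgroups and quotients. For $N\lhd G$, the $N$-invariant part of $\Ind_U^G\triv$ is $\Ind_{UN}^G\triv$. So we may assume that $\chi$ is faithful.

\underline{Case 1: $G$ has a non-cyclic abelian normal subgroup}. Its $2$-torsion is elementary abelian of rank at least $2$, and $G$ acts on this through the $2$-group $G/C$. So there is a normal subgroup $V\simeq C_2\times C_2$. Let $\eta$ be an irreducible constituent of $\Res_V\chi$ and $G_0$ its stabiliser. As $\chi$ is faithful and $\eta$ is not, $G_0\ne G$.

By Clifford theory, induction is a bijection between the irreducible characters of $G_0$ and of $G$ that lie over $\eta$. Since $\eta$ is $\Q$-valued, both sets are stable under Galois conjugation. Thus $\chi=\Ind_{G_0}^G\chi_0$ with $\tr\chi=\Ind_{G_0}^G\tr\chi_0$. By Frobenius reciprocity $\chi_0$ has odd multiplicity in a permutation character of $G_0$, and the inductive hypothesis applies.

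\underline{Case 2: all abelian normal subgroups are cyclic}. Let $B$ be maximal among those that contain $C$. Then $B$ is its own centraliser. Otherwise $C_G(B)/B$ would meet the centre of the $2$-group $G/B$ non-trivially, and $B$ could be enlarged. So $G/B$ acts freely on the faithful linear characters of $B$. The constituents of $\Res_B\chi$ all have the same kernel, so they are faithful, and $\chi=\Ind_B^G\lambda$ for any one of them.

Every subgroup of $B$ is normal in $G$. Hence $\langle\Ind_U^G\triv,\chi\rangle$ is $[G:UB]$ if $U\cap B=1$, and is $0$ otherwise. This is odd for some $U$, and $[G:B]$ is a power of $2$, so $G=B\rtimes U$. By inclusion and exclusion,
$$
\sum_{D\le B}\mu(|D|)\Ind_{UD}^G\triv
$$
is the part of $\Ind_U^G\triv$ on which $B$ acts through faithful characters. These characters are the Galois conjugates of $\lambda$, and each occurs once. The sum therefore equals $\tr\chi$.
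\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
The hypothesis on $\rho$ is inherited by its restrictions. By \eqref{eq:solomon} we may therefore take $G=C\rtimes Q$ hyperelementary. Suppose that $\langle\rho,\tr\chi\rangle$ is odd. As $\rho$ is $\Q$-valued, both $\langle\rho,\chi\rangle$ and the number of conjugates of $\chi$ are odd. In particular $\chi$ is real-valued.

If $Q$ is a $2$-group, then $\tr\chi$ is a permutation character by Lemma \ref{lem:trace}. Otherwise $G$ is the product of a group of odd order and a cyclic $2$-group. Its only real-valued irreducible characters are then the $\epsilon$, so $\tr\chi$ is again a permutation character. In both cases this contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{lem:lift}
Suppose that $H\le G$ maps onto a basic group $C_p\rtimes C_d$ with $\frac{p-1}{d}$ odd. Then $p\in\Sigma(G)$.
\end{lemma}

\begin{proof}
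Here $d$ is the $2$-part of $p-1$. Let $H_0$ be the preimage of $C_p$, and $S$ a Sylow $p$-subgroup of $H_0$. By the Frattini argument, some $2$-element $t\in N_H(S)$ generates $H/H_0$. Conjugation by $t$ acts on $C_p$ as $x\mapsto x^a$, for a root of unity $a\in\Z_p^\times$ of order $d$.

The map $x\mapsto t^{-1}x^at$ is a permutation of $S$ of $2$-power order, and it preserves each fibre of the surjection $S\to C_p$. The fibres have odd size, so there is a fixed point $x\neq1$. Then $t$ acts on the subgroup of order $p$ in $\langle x\rangle$ by an automorphism of order $d$.
\end{proof}

\begin{theorem}\label{thm:sigma}
For a set of primes $T$, let $\cD_T$ be the span of the even characters of $G$, the characters $\epsilon$, and the $p$-dihedral characters for $p\in T$.
\begin{enumerate}
\item $\cD_T$ contains all permutation characters if and only if $T\supseteq\Sigma(G)$.
\item $\cD_\emptyset$ contains the regular character if and only if $G$ has a normal $2$-complement.
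\end{enumerate}
\end{theorem}

\begin{proof}
Let $P$ be a Sylow $2$-subgroup of $G$.

\underline{Sufficiency in (1)}. Consider a generator $\Ind_H^G\theta_\Gamma$ of $\cJ_G^\odd$. If $\frac{p-1}{d}$ is even, then it is an even character by \eqref{eq:theta}. Otherwise $d$ is even, so it is a sum of $p$-dihedral characters, and $p\in T$ by Lemma \ref{lem:lift}. Thus $\cJ_G^\odd\subseteq\cD_T$.

Let $\rho$ be a permutation character. Suppose first that $2\in T$. Since $\theta_{C_2}$ and $\theta_{C_4}$ are even, $\cS_G=\cJ_G\subseteq\cD_T$. As $\rho-\det\rho-(\deg\rho-1)\triv$ lies in $\cS_G$, we get $\rho\in\cD_T$.

Suppose now that $2\notin T$. Then $G$ has a normal $2$-complement $O$. Let $\rho'$ be the inflation of $\Res_P\rho$ along $G\to G/O\simeq P$. The permutation character $\rho-\rho'$ vanishes on $P$, so it lies in $\cJ_G^\odd$ by Theorem \ref{thm:ind}. It remains to treat $\rho'$. Let $\chi$ be an irreducible character of $P$ with $\langle\rho',\tr\chi\rangle$ odd. The number of its conjugates is odd and a power of $2$, so $\chi$ is $\Q$-valued. Its Schur index over $\Q$ is a power of $2$ dividing $\langle\rho',\chi\rangle$, so $\chi$ is realisable over $\Q$. Since $2\notin\Sigma(G)$, it is one of the $\epsilon$. Hence $\rho'\in\cD_\emptyset$.

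\underline{Sufficiency in (2)}. Let $O$ be the normal $2$-complement. Its non-trivial irreducible characters come in complex conjugate pairs, so $\Ind_1^G\triv-\Ind_O^G\triv$ is even. In the regular character of the $2$-group $G/O$, the non-linear constituents have even multiplicity, and the linear ones other than the $\epsilon$ come in conjugate pairs.

\underline{Necessity of the odd primes}. Let $p\in\Sigma(G)\setminus T$ be odd, and let $g$ generate a subgroup $C$ as in the definition of $\Sigma(G)$. All character values at $g$ lie in a subfield $k\subset\Q(\zeta_p)$ of odd degree. Put
$$
\phi(\rho)=\Tr_{k/\Q}\bigl(\rho(g)-\rho(1)\bigr)\bmod 2 .
$$
This is additive and invariant under Galois conjugation, so it kills even characters. It also kills each $\epsilon$. For $\ell\neq p$, the groups that define $\ell$-dihedral characters have order prime to $p$, so these characters vanish at $g$ and at $1$. Thus $\phi(\cD_T)=0$. However, $\phi(\Ind_P^G\triv)=[k:\Q][G:P]$ is odd.

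\underline{Necessity of the prime $2$, and necessity in (2)}. Let $2\notin T$. Suppose that $\eta$ is a $\Q$-valued irreducible character of $P$ that is not the restriction of any character $\epsilon$ of $G$. Then
$$
\phi_\eta(\rho)=\langle\Res_P\rho,\eta\rangle\bmod2
$$
kills $\cD_T$, because $p$-dihedral characters vanish on $P$ for odd $p$.

By a theorem of Tate \cite{Tate}, $G$ has a normal $2$-complement whenever the restriction map $\Hom(G,\pm1)\to\Hom(P,\pm1)$ is bijective. This map is always injective. So if $G$ has no normal $2$-complement, we can take $\eta$ to be quadratic. On the regular character $\phi_\eta$ then takes the odd value $[G:P]$.

If $G$ does have a normal $2$-complement $O$ and $2\in\Sigma(G)$, take $\eta$ non-linear and realisable over $\Q$. By the Ritter--Segal theorem \cite{Rit,Seg}, the character of any rational representation of a $2$-group is a permutation character. So $\eta$ inflates along $G\to G/O\simeq P$ to a permutation character on which $\phi_\eta$ is $1$.
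\end{proof}

\section{Consequences for the parity conjecture}

Let $A/K$ be an abelian variety over a number field, and $F/K$ a finite Galois extension with group $G$. Write $A(F)_\C$ for the character of $A(F)\otimes\C$, which is $\Q$-valued. Each real-valued generalised character $\rho$ of $G$ has a twisted root number $w(A/K,\rho)=\pm1$. It is multiplicative in $\rho$ and satisfies
\begin{gather*}
w(A/K,\triv)=w(A/K),\qquad w(A/K,\psi+\bar\psi)=1,\\
w(A/K,\Ind_H^G\rho)=w(A/F^H,\rho);
\end{gather*}
see \cite[Proposition A.2]{DDreg}. We also need the following case of Rohrlich's theorem \cite{Roh}, whose proof we recall.

\begin{lemma}\label{lem:galois}
If $\tau$ is a real-valued character of $G$ and $\sigma\in\Aut\C$, then $w(A/K,\tau^\sigma)=w(A/K,\tau)$.
\end{lemma}

\begin{proof}
At an infinite place the local root number is $(-1)^{\dim A\cdot\deg\tau}$. At a finite place, let $V$ be the complex Weil--Deligne representation attached to the Tate module of $A$. Its isomorphism class is fixed by $\Aut\C$ (\cite[Exp.~IX]{SGA}; see also \cite[\S1]{Sab}). The representation $W=V\otimes\tau$ has even dimension and unramified determinant, and $W\simeq W^*(1)$.

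We use the standard properties of local constants \cite{TateNTB}. Fix a non-trivial additive character $\psi$ and a Haar measure $dx$ that gives the ring of integers volume $1$. The dual measure is $c\,dx$ with $c\in\Q_{>0}$, and the local functional equation gives
$$
c^{\dim W}\varepsilon(W,\psi,dx)^2=\det W(-1)=1 .
$$
So $\varepsilon(W,\psi,dx)$ is a rational number, and its sign is the local root number. Applying $\sigma$ shows that it equals $\varepsilon(V\otimes\tau^\sigma,\psi^\sigma,dx)$. Finally, $\psi^\sigma(x)=\psi(ax)$ for a unit $a$. As the determinant is unramified, we may replace $\psi^\sigma$ by $\psi$.
\end{proof}

For real-valued $\rho$, define $\delta_A(\rho)\in\Z/2\Z$ by
$$
(-1)^{\delta_A(\rho)}=(-1)^{\langle\rho,A(F)_\C\rangle}\,w(A/K,\rho).
$$
Since $\delta_A(\psi+\bar\psi)=0$, we can extend $\delta_A$ additively to all generalised characters by setting it equal to $0$ on the non-real irreducible ones. It is invariant under Galois conjugation by Lemma \ref{lem:galois}, so
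\begin{equation}\label{eq:delta}
\delta_A(\rho)=0\quad\text{for every even }\rho .
\end{equation}
The parity conjecture for $A/F^H$ says that $\delta_A(\Ind_H^G\triv)=0$. In particular, if it holds over $K$ and over the field cut out by $\epsilon$, then $\delta_A(\epsilon)=0$.

\begin{theorem}\label{thm:relations}
Let $L_1,\dots,L_n$ be intermediate fields of $F/K$. Suppose that $\prod_i L_i\otimes_KM$ is a product of an even number of fields for every intermediate field $M$. Then every abelian variety $A/K$ satisfies
$$
\sum_i\rk A/L_i\equiv0\pmod2\qquad\text{and}\qquad\prod_iw(A/L_i)=1 .
$$
In particular, the parity conjecture over $L_1,\dots,L_{n-1}$ implies it over $L_n$.
\end{theorem}

\begin{proof}
The number of factors of $F^H\otimes_KF^U$ is
\begin{equation}\label{eq:cosets}
|H\backslash G/U|=\langle\Ind_H^G\triv,\Ind_U^G\triv\rangle .
\end{equation}
So, writing $L_i=F^{H_i}$, the character $\rho=\sum_i\Ind_{H_i}^G\triv$ is even by Theorem \ref{thm:even}. Hence $\sum_i\rk A/L_i=\langle\rho,A(F)_\C\rangle$ is even. The claim about root numbers now follows from \eqref{eq:delta}.
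\end{proof}

The hypothesis is necessary if the congruence is to hold for every finitely generated $G$-module in place of $A(F)$, as the modules $\Z[G/U]$ show.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $L=F^H$ and put
$$
\rho_H=\Ind_H^G\triv-\sum_{\epsilon|_H=\triv}\epsilon .
$$
No $\epsilon$ occurs in $\rho_H$. So $\rho_H$ is even if and only if $\Ind_H^G\triv\in\cD_\emptyset$.

The number of $\epsilon$ that are trivial on both $H$ and $U$ is a power of $2$. It is even exactly when $L\cap F^U$ contains a quadratic extension of $K$. By \eqref{eq:cosets} and Theorem \ref{thm:even}, condition (3) is therefore equivalent to $\rho_H$ being even. Theorem \ref{thm:sigma} now shows that (3) holds for all $L$ if and only if $\Sigma(G)$ is empty, and for $L=F$ if and only if $G$ has a normal $2$-complement.

Thus $\rho_H$ is even in all three cases. By \eqref{eq:delta} and the hypothesis on $A$,
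$$
\delta_A(\Ind_H^G\triv)=\sum_{\epsilon|_H=\triv}\delta_A(\epsilon)=0 . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
We use the known dihedral cases of the parity conjecture for twists, in the form collected at the start of \cite[\S3]{Dok}. Let $F'/K'$ have Galois group $D_{2p}$ with $p$ odd, or $C_2\times C_2$ or $D_8$ with $p=2$. Let $A/K'$ be an elliptic curve, or principally polarised and semistable at the primes ramified in $F'$. If $\sha(A/F')[p^\infty]$ is finite, then $\delta_A(\tau-\triv-\det\tau)=0$ for every character $\tau$ of $\Gal(F'/K')$ of degree $2$.

Finiteness of $\sha[p^\infty]$ descends from $F$ to the intermediate fields, and the semistability condition passes to subextensions. By inductivity, $\delta_A$ therefore kills the $p$-dihedral characters of $G$ for all $p\in\Sigma(G)$. It also kills the even characters and each $\epsilon$. By Theorem \ref{thm:sigma}(1), it kills every $\Ind_H^G\triv$.
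\end{proof}

\begin{corollary}
If an abelian variety $A/K$ satisfies the parity conjecture over all extensions of $K$ of degree not divisible by $4$, then it satisfies it over all finite Galois extensions of $K$.
\end{corollary}

\begin{proof}
Given $F/K$, apply Theorem \ref{thm:main}(2) to $F/F^P$, where $P$ is a Sylow $2$-subgroup of $\Gal(F/K)$.
\end{proof}

\begin{corollary}
Let $E$ be an elliptic curve over a totally real field $K$, and let $L/K$ satisfy one of the conditions of Theorem \ref{thm:main}. Suppose that the $2$-primary part of $\sha$ is finite for $E$ over $K$ and over the quadratic extensions of $K$ in $L$. Then $E/L$ satisfies the parity conjecture.
\end{corollary}

\begin{proof}
The parity conjecture for the $2^\infty$-Selmer rank of $E$ is known over $K$ and over all its quadratic extensions; see the references in \cite[\S3]{Dok}. The finiteness assumption turns this into the hypothesis of Theorem \ref{thm:main}.
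\end{proof}

The next corollary is the only place where we use the recent preprint \cite{OAI}. It proves Goldfeld's conjecture: for every elliptic curve over $\Q$, the quadratic twists of analytic rank $0$ and $1$ each have density $\frac12$ among squarefree integers ordered by absolute value. The corresponding statement for $2^\infty$-Selmer ranks is due to Smith \cite{Smi}.

\begin{corollary}
Let $E/\Q$ be an elliptic curve, and let $L/\Q$ satisfy one of the conditions of Theorem \ref{thm:main}; for instance, $L$ may be any Galois field with supersolvable group. Then the twist $E_d$ satisfies the parity conjecture over $L$ for a set of squarefree $d$ of density $1$.
\end{corollary}

\begin{proof}
Apply Goldfeld's conjecture to $E_D$ for each of the finitely many squarefree $D$ with $\sqrt D\in L$, including $D=1$. For a set of $d$ of density $1$, all the curves $E_{dD}$ have analytic rank at most $1$. By the theorem of Gross--Zagier and Kolyvagin, their ranks equal their analytic ranks. So $E_d$ satisfies the parity conjecture over $\Q$ and over each $\Q(\sqrt D)$.
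\end{proof}

Theorem \ref{thm:sigma} only limits what can be deduced from relations between characters. We finish with the arithmetic obstacle mentioned in the introduction.

\begin{proposition}\label{prop:barrier}
For every elliptic curve $E/\Q$ there exist a dihedral extension $F/\Q$, a subfield $L$ and a principally polarised abelian variety $A/\Q$ with the following properties.
\begin{enumerate}
\item $A$ satisfies the parity conjecture over $\Q$ and over the unique quadratic subfield of $F$.
\item The parity conjecture for $A/L$ is equivalent to that for $E/\Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N$ be the conductor of $E$, and choose a prime $p\equiv3\pmod4$ not dividing $N$. By \cite{BFH} there is an imaginary quadratic field $k$ in which all primes dividing $6Np$ split, and whose character $\epsilon$ twists $E$ to a curve of analytic rank at most $1$. Thus $\delta_E(\epsilon)=0$. The splitting condition also ensures that $E$ does not have complex multiplication by $k$.

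By the theorem of Cornut and Vatsal \cite{CV}, the anticyclotomic $\Z_p$-extension of $k$ has a character $\chi$ of order $p^n>1$ for which the $\chi$-component of a Heegner point on $E$ is non-zero. Let $F/k$ be the extension cut out by $\chi$, so that $G=\Gal(F/\Q)\simeq D_{2p^n}$. By Kolyvagin's method \cite[Theorem 3.2]{Nek}, the $\chi$-part of $E(F)\otimes\C$ has dimension $1$. The character $\tau$ of $G$ induced from $\chi$ has $w(E/\Q,\tau)=-1$, because the primes dividing $N$ split in $k$. Hence $\delta_E$ vanishes on $\tau$ and its Galois conjugates, which are all the faithful irreducible characters of $G$.

Let $H,Z\le G$ have orders $2$ and $p$. Put $L=F^H$, $L'=F^{HZ}$, $\pi=\Ind_H^G\triv$ and $\pi'=\Ind_{HZ}^G\triv$. Then $\psi=\pi-\pi'$ is the sum of the faithful irreducible characters, so $\delta_E(\psi)=0$. The number of these characters is $m=p^{n-1}\frac{p-1}2$, which is odd. Moreover $\psi$ vanishes outside $Z$, so
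\begin{equation}\label{eq:psi}
\psi\xi=(\deg\xi)\,\psi\quad\text{for every character $\xi$ of $G/Z$}.
\end{equation}

Take $A$ to be the product of the Weil restrictions of $E$ from $L$ and from $L'$ to $\Q$. It is principally polarised. For every permutation character $\rho$,
$$
\delta_A(\rho)=\delta_E((\pi+\pi')\rho)=\delta_E(\psi\rho).
$$
By \eqref{eq:psi}, $\delta_A$ kills $\triv$, $\epsilon$ and $\pi'$. This proves (1), and shows that $\delta_A(\pi)=\delta_E(\psi^2)$.

By \eqref{eq:psi} again, an irreducible character $\xi$ of $G/Z$ occurs in $\psi^2$ with multiplicity $m\deg\xi$. This is odd exactly for $\xi=\triv$ and $\xi=\epsilon$. The other constituents of $\psi^2$ are faithful. Therefore
$$
\delta_A(\pi)=\delta_E(\triv)+\delta_E(\epsilon)=\delta_E(\triv),
$$
which is (2).
\end{proof}

\end{document}
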